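\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\re}{Re}
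\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[A Cardy formula for M5-branes]{A Cardy formula for M5-branes \\ from the five-sphere partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the five-sphere integral of Kim--Kim--Kim and Lockhart--Vafa for the superconformal index of $N$ M5-branes, at small complex chemical potentials. We prove that, at every order of its instanton expansion, it is dominated by a single residue. For this expansion, we deduce the Cardy formula predicted by anomalies and, at large $N$, the $N^3$ entropy function of supersymmetric black holes in $\mathrm{AdS}_7\times S^4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background/Motivation}
A stack of $N$ M5-branes is expected to carry of the order of $N^3$ degrees of freedom. A precise form of this expectation concerns the superconformal index $\cI$ of the six-dimensional $(2,0)$ theory. It depends on chemical potentials $\omega_1,\omega_2,\omega_3,\Delta_1,\Delta_2$, which may be chosen to satisfy
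\begin{equation}\label{eq constraint}
\Delta_1+\Delta_2=\omega_1+\omega_2+\omega_3+2\pi\ii.
\end{equation}
Hosseini, Hristov and Zaffaroni \cite{HHZ} found that the entropy of supersymmetric black holes in $\mathrm{AdS}_7\times S^4$ is the Legendre transform of the \emph{entropy function}
\begin{equation}\label{eq entropy function}
-\frac{N^3}{24}\,\frac{\Delta_1^2\Delta_2^2}{\omega_1\omega_2\omega_3}.
\end{equation}
This raises the problem of recovering \eqref{eq entropy function} from a microscopic formula for $\log\cI$.

There is a finer prediction at finite rank. Let $\fg$ be a simply laced simple Lie algebra of rank $r$ and Coxeter number $h$. The anomaly polynomial of the theory of type $\fg$ \cite{HMM, Int}, evaluated on Chern roots $\omega_0,\ldots,\omega_3$ and $\Delta_1,\Delta_2$ and divided by $\omega_1\omega_2\omega_3$, is
\begin{align}\label{eq anomaly}
\sA_\fg(\Delta_1,\Delta_2;\omega_0):={}&\frac{h\dim\fg}{24}\,\frac{\Delta_1^2\Delta_2^2}{\omega_1\omega_2\omega_3}\\ \nonumber
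&+\frac{r}{48\,\omega_1\omega_2\omega_3}\bigg[\Delta_1^2\Delta_2^2-\sum_{0\le a<b\le 3}\omega_a^2\omega_b^2+\frac14\Big(\sum_{a=0}^3\omega_a^2-\Delta_1^2-\Delta_2^2\Big)^2\bigg].
\end{align}
For $N$ M5-branes, $\fg=\mathfrak{sl}_N$ and $h\dim\fg=N^3-N$. Physical arguments \cite{CKKN, Nah, OT} predict a \emph{Cardy formula}: as $\omega_1,\omega_2,\omega_3\to0$ in suitable directions, the singular part of $\log\cI$ is that of $-\sA_\fg(\Delta_1,\Delta_2;2\pi\ii)$.

Kim--Kim--Kim \cite{KKK} and Lockhart--Vafa \cite{LV} expressed the index as the partition function of five-dimensional Yang--Mills theory on a squashed sphere. Their formula is a series in instanton numbers, whose coefficients are $r$-dimensional integrals. We prove both predictions for this formula, at every order of the series. Remark \ref{rmk scope} lists what this leaves open.

\subsection{The five-sphere integral}
Fix $w=(w_1,w_2,w_3)\in\R_{>0}^3$. For complex parameters $\beta$ and $m$, put
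$$
\omega_l=\beta w_l,\qquad \sigma=\tfrac12(w_1+w_2+w_3),\qquad \Pi=w_1w_2w_3,\qquad \mu=m+\sigma.
$$
Let $S(z)=S_3(z|w)$ be the triple sine function (\S\ref{sect sine}). Let $\fh$ be the Cartan subalgebra, with the bilinear form for which roots have square $2$, and let $W$ be the Weyl group. Define
\begin{equation}\label{eq F}
F(v):=\exp\Big(\frac{2\pi^2(v,v)}{\beta\Pi}\Big)\prod_{\alpha\ \mathrm{root}}\frac{S((\alpha,v))}{S(\mu+(\alpha,v))},\qquad v\in\fh.
\end{equation}
For an admissible insertion $J(v,m)$ (Definition \ref{def admissible}), such as $J=1$, the \emph{five-sphere integral} is
\begin{equation}\label{eq Z}
Z[J]:=\frac1{|W|}\Big(\frac{S'(0)}{S(\mu)}\Big)^r\int_{\fh_\R}F(\ii y)\,J(\ii y,m)\,\frac{dy}{(2\pi)^r},
\end{equation}
where $dy$ is the Euclidean measure. It converges for $\re\beta>0$ and $|\re m|<\sigma$, and it continues analytically to $\im m>0$ (Proposition \ref{prop continuation}).

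To obtain the index, one removes the supersymmetric Casimir energy \cite{BBK} and includes a background term \cite{DK, KL}. With $\delta_1=\beta(\sigma+m)$ and $\delta_2=\beta(\sigma-m)$, these combine into the factor
\begin{equation}\label{eq normalization}
\cN:=\exp\Big(-\sA_\fg(\delta_1,\delta_2;0)+\frac{r\pi^2}{6}\,\frac{\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3-\delta_1\delta_2}{\omega_1\omega_2\omega_3}\Big).
\end{equation}
The \emph{zero-instanton index} is $\cI_\fg^{(0)}:=\cN Z[1]$.

For $\fg=\mathfrak{sl}_N$, the instantons contribute a product of three Nekrasov functions, which we expand as
$$
\sum_{\bn\in\Z_{\ge0}^3}Q^\bn J_\bn(v,m),\qquad Q_l=e^{-4\pi^2/\omega_l}
$$
(see \S\ref{sect Nekrasov}). The coefficients are defined when $w_1,w_2,w_3$ are linearly independent over $\Q$, and we assume this whenever instantons are present. The \emph{index to instanton order $K$} is
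\begin{equation}\label{eq index}
\cI_N^{(K)}:=\cN\sum_{|\bn|\le K}Q^\bn Z[J_\bn].
\end{equation}

\subsection{A residue formula}
We work in the following regime.

\begin{setting}\label{setting}
Fix $\pi/6<\varphi<\pi/2$ and $0<\theta\le\pi$. Take
$$
\beta=|\beta|e^{-\ii\varphi},\qquad m=\ii\theta/\beta,
$$
with $|\beta|$ small, and put
$$
\Delta_1=\delta_1=\ii\theta+\beta\sigma,\qquad \Delta_2=\delta_2+2\pi\ii=\ii(2\pi-\theta)+\beta\sigma.
$$
\end{setting}

These parameters satisfy \eqref{eq constraint}, and the condition on $\varphi$ gives $\re(\omega_1\omega_2\omega_3)<0$. The physical index is even and $2\pi$-periodic in $\theta$. So, apart from $\theta=0$, the range of $\theta$ is a full fundamental domain.

Let $\rho$ be the Weyl vector, $e_1,\ldots,e_r$ the exponents, and $\mathsf z$ the determinant of the Cartan matrix.

\begin{theorem}[Residue formula, Theorem \ref{thm residue}]\label{intro residue}
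In Setting \ref{setting}, let $J$ be admissible. There is $c>0$ such that, for small $|\beta|$,
$$
Z[J]=\frac1{\sqrt{\mathsf z}}\exp\Big(\frac{2\pi^2\mu^2(\rho,\rho)}{\beta\Pi}\Big)\prod_{j=1}^r\frac{S(-e_j\mu)}{S((e_j+1)\mu)}\cdot\Big(J(\mu\rho,m)+O\big(e^{-cr/|\beta|^2}\big)\Big).
$$
If $\theta<\pi$, the estimate is uniform in $\fg$.
\end{theorem}

At $v=\mu\rho$ there is a pole for each simple root; in gauge theory this point is a root of the Higgs branch. After analytic continuation, the contour is forced to pass within bounded distance of it in every coordinate. We choose a contour on which the exponential rate of the integrand is largest there, and move it across the poles.

\subsection{Applications}
The residue can be evaluated in closed form, and it gives the whole expression \eqref{eq anomaly}.

\begin{theorem}[Cardy formula, Theorem \ref{thm cardy}]\label{intro cardy}
In Setting \ref{setting}, for every $K\ge0$ there are $c,\beta_0>0$ such that, for $|\beta|<\beta_0$,
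\begin{equation}\label{eq cardy}
\cI_N^{(K)}=\frac1{\sqrt N}\exp\big(-\sA_{\mathfrak{sl}_N}(\Delta_1,\Delta_2;2\pi\ii)\big)\Big(1+O\big(e^{-c/|\beta|}\big)\Big).
\end{equation}
For every simply laced $\fg$ and every $w\in\R_{>0}^3$, the same formula holds for $\cI_\fg^{(0)}$, with $\sA_\fg$ and with $\mathsf z$ in place of $N$. If $\theta<\pi$, then $c$, $\beta_0$ and the implied constant are independent of $N$ and $\fg$.
\end{theorem}

In particular, the asymptotic expansion of the logarithm in powers of $\beta$ terminates. The uniformity allows us to take $N\to\infty$ at fixed chemical potentials, which is the limit relevant to supergravity.

\begin{corollary}[Corollary \ref{cor large N}]
Fix $K$, let $\theta<\pi$, and fix $\beta$ with $|\beta|$ sufficiently small. Then
$$
\lim_{N\to\infty}\frac1{N^3}\log\big|\cI_N^{(K)}\big|=-\re\frac{\Delta_1^2\Delta_2^2}{24\,\omega_1\omega_2\omega_3}.
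$$
\end{corollary}

Some restriction on the phase of $\beta$ is necessary. For real $\beta$, formula \eqref{eq cardy} fails already at leading order (Proposition \ref{prop real}).

\begin{remark}\label{rmk scope}
Our results concern the expansion \eqref{eq index}, and the constants depend on $K$. We do not prove that the instanton series converges. Its identification with a trace in the six-dimensional theory remains a physical input, and we do not obtain asymptotics of individual Fourier coefficients of that trace. In types $D$ and $E$, we evaluate only the zero-instanton term.
\end{remark}

\subsection{Related works and open questions}
The $N^3$ growth of \eqref{eq Z} for real parameters was found in \cite{KK, KMNZ}. That growth is the Casimir energy, which \eqref{eq normalization} removes.

The Cardy formula was derived from anomalies in \cite{CKKN, OT}. Nahmgoong \cite{Nah} also obtained it from the localization formula, using saddle point approximations for the sums over self-dual strings. K\'antor, Papageorgakis and Richmond \cite{KPR} obtained \eqref{eq entropy function} as a generalized Casimir energy, from the large $N$ saddle of a modified five-sphere model. These are physical derivations. To our knowledge, no previous work proves that the predicted contribution dominates the integral.

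The relation between poles of five-sphere integrands and Higgs branches is well known (e.g.~\cite{NPPT}). At $v=\mu\rho$ the Nekrasov functions reduce to sums over plane partitions of height at most $N$. Bullimore and Mouland \cite{BM} recently conjectured that such a sum, with a perturbative prefactor, is itself the index. In our formula it appears three times, in modular transformed variables, and supplies exponentially small corrections to \eqref{eq cardy}. It would be interesting to prove \eqref{eq cardy} directly for their series.

\section{Recollection of special functions and root systems}

In this section, we collect the facts needed about the integrand. By a \emph{sector} we mean a closed convex cone $\Sigma\subset\{\im z>0\}\cup\{0\}$.

\subsection{The triple sine function}\label{sect sine}
We follow the conventions of \cite{Nar}. The function $S$ is entire, is real on $\R$, is positive on $(0,2\sigma)$, and satisfies $S(z)=S(2\sigma-z)$. Its zeros are the points $-n\cdot w$ and $2\sigma+n\cdot w$ with $n\in\Z_{\ge0}^3$. The zeros at $0$ and $2\sigma$ are simple.

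Define the Bernoulli polynomial $B$ and an entire function $\phi$ by
$$
B(\sigma+z)=\frac{z^3-\frac14(w_1^2+w_2^2+w_3^2)z}{\Pi},\qquad
\phi(z)=S(\sigma+z)\exp\Big(\frac{\pi\ii}6B(\sigma+z)\Big).
$$
The integral representation of \cite{Nar} states that, for $0<\re z<2\sigma$,
\begin{equation}\label{eq integral rep}
\phi(z-\sigma)=\exp\Big(-\int_{\R+\ii0}\frac{e^{zt}}{\prod_{l=1}^3(e^{w_lt}-1)}\,\frac{dt}t\Big).
\end{equation}

\begin{lemma}\label{lem phi}
We have $\phi(-z)=\phi(z)\exp\big(-\frac{\pi\ii}3B(\sigma+z)\big)$. For $z$ within bounded distance of a sector $\Sigma$, we have $\phi(z)=1+O(e^{-c|z|})$ for some $c>0$. Both $\phi$ and $1/\phi$ are bounded on $\Sigma$.
\end{lemma}

\begin{proof}
The first identity holds because $S(\sigma+z)$ is even and $B(\sigma+z)$ is odd.

For $\im z>0$, deform the contour in \eqref{eq integral rep} to two rays with arguments $\pi/2\pm\epsilon$, starting at $\ii t_0$ with $0<t_0<2\pi/\max_l w_l$. No pole is crossed, and the denominator is bounded below on these rays. If $2\epsilon\le\arg z\le\pi-2\epsilon$, then on the rays
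$$
|e^{zt}|\le\exp\big(-t_0\im z-|z|\,|t-\ii t_0|\sin\epsilon\big).
$$
So the formula continues to this range, and the integral is $O(e^{-c|z|})$ for $|z|\ge1$. As $\epsilon$ is arbitrary, the second claim follows. The last one follows since $\phi$ has no zeros on $\Sigma$.
\end{proof}

Combining the factors for $\alpha$ and $-\alpha$ in \eqref{eq F}, we obtain
\begin{equation}\label{eq factorization}
F(v)=e^{G(v)}\prod_{\alpha>0}\Theta((\alpha,v)),
\end{equation}
where
$$
G(v)=\frac{2\pi^2}{\beta\Pi}(v,v)+\frac{2\pi\ii(m^2-\sigma^2)}{\Pi}(\rho,v),\qquad
\Theta(z)=\frac{\phi(z-\sigma)\,\phi(z+\sigma)}{\phi(z-m)\,\phi(z+m)}.
$$
Put $\Lambda:=-\pi\ii m^3/\Pi$. For $m\in\Sigma$, Lemma \ref{lem phi} gives
\begin{equation}\label{eq Theta bounds}
\begin{aligned}
|\Theta(z)|&\le C &&\text{for } z\in m+\Sigma,\\
|\Theta((1-y)m)|&\le\exp\big(-\tfrac13y^3\re\Lambda+C(1+|m|)\big) &&\text{for } 0\le y\le1,
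\end{aligned}
\end{equation}
where $C$ depends only on $w$ and $\Sigma$.

\subsection{Root systems}
Let $\alpha_j$ be the simple roots and $\varpi_j$ the fundamental weights. We use the coordinates
$$
b_j=(\alpha_j,v),\qquad v=\sum_jb_j\varpi_j.
$$
All products $(\varpi_j,\varpi_k)$ are positive, and $\rho=\sum_j\varpi_j$. The support of a root is connected in the Dynkin diagram. The number of roots of height $k\ge1$ is $\#\{j:e_j\ge k\}$ \cite{Kos}, and no exponent occurs more than twice. Summing the heights and using the strange formula, we get
\begin{equation}\label{eq strange}
3\sum_je_j(e_j+1)=12(\rho,\rho)=h\dim\fg.
\end{equation}
The next lemma is what makes our estimates uniform in the rank.

\begin{lemma}\label{lem roots}
Let $d_j:=(\rho,\varpi_j)$.
\begin{enumerate}
\item At most $2d_j$ positive roots contain $j$ in their support.
\item We have $2d_j\ge r$.
\item We have $\sum_kd_k<2d_j$, where $k$ runs over the neighbors of $j$.
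\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $2d_j=\sum_{\alpha>0}(\alpha,\varpi_j)$. For every node $k$, the sum of the simple roots along the path from $j$ to $k$ is a root, so (1) implies (2). Finally, $\rho=\sum_kd_k\alpha_k$, so (3) follows from $(\rho,\alpha_j)=1$.
\end{proof}

\begin{definition}\label{def admissible}
Let $\nu(v):=\#\{j:|b_j|\le1\}$. A $W$-invariant meromorphic function $J(v,m)$ on $\fh\times\C$ is \emph{admissible} if, for every sector $\Sigma$, it is holomorphic near $\{b\in\Sigma^r\}\times\C$ and satisfies there
$$
\log|J(v,m)|\le A(\Sigma)\,r\,\big(1+|m|+\nu(v)\big)
$$
for some constant $A(\Sigma)$.
\end{definition}

\subsection{Nekrasov functions}\label{sect Nekrasov}
For a partition $Y$ and a box $s=(p,p')$, let $A_Y(s)=Y_p-p'$ and $L_Y(s)=Y^t_{p'}-p$. The Nekrasov function with adjoint matter is the sum over $N$-tuples of partitions
\begin{equation}\label{eq Nekrasov}
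\cZ_N=\sum_{n\ge0}Q^n\cZ_{N,n}:=\sum_{Y_1,\ldots,Y_N}Q^{\sum_j|Y_j|}\prod_{j,k=1}^N\prod_{s\in Y_j}\frac{\big(1-X_{jk}(s)/x\big)\big(1-X_{jk}(s)x/q_1q_2\big)}{\big(1-X_{jk}(s)\big)\big(1-X_{jk}(s)/q_1q_2\big)},
\end{equation}
where
$$
X_{jk}(s)=a_ja_k^{-1}q_1^{-L_{Y_k}(s)}q_2^{A_{Y_j}(s)+1}.
$$
Let $\fg=\mathfrak{sl}_N$, with $b_j=v_j-v_{j+1}$. For $l\in\Z/3$, let $\cZ_N^{(l)}$ be the specialization
$$
Q=Q_l,\quad a_j=e^{2\pi\ii v_j/w_l},\quad x=e^{2\pi\ii\mu/w_l},\quad q_1=e^{2\pi\ii w_{l+1}/w_l},\quad q_2=e^{2\pi\ii w_{l+2}/w_l}.
$$
Our assumption on $w$ makes $q_1,q_2$ multiplicatively independent points of the unit circle. Treating the $Q_l$ as formal variables, define
$$
\sum_\bn Q^\bn J_\bn(v,m):=\prod_{l=1}^3\cZ_N^{(l)}\big/\cZ_1^{(l)}.
$$
The denominators remove the free center of mass theory.

The following statement is proved in Appendix \ref{app}.

\begin{prop}\label{prop admissible}
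Each $J_\bn$ is admissible, with constants $A(\Sigma)$ independent of $N$.
\end{prop}

\begin{remark}
The conventions can be checked at $\mu=w_3$, where the integral is Gaussian and the instanton factor is $\prod_{n\ge1}(1-Q_3^n)^{-r}$. The full index is then
$$
\prod_{\alpha>0}\big(1-e^{-(\alpha,\rho)\omega_3}\big)\prod_{n\ge1}\big(1-e^{-n\omega_3}\big)^{-r},
$$
the vacuum character of the $W_N$ algebra, as in \cite{KKK, KL}. We do not use this evaluation.
\end{remark}

\section{Analytic continuation}

In Setting \ref{setting}, $|\re m|$ tends to infinity, so \eqref{eq Z} has to be continued in $m$. In this section, we do this with an explicit contour.

Let $\re\beta>0$ and $\im m>0$. A complex number $u$ of modulus one is an \emph{allowed direction} if
\begin{equation}\label{eq allowed}
\big|\arg u-\tfrac\pi2-\tfrac12\arg\beta\big|<\tfrac\pi4.
\end{equation}
Then $\im u>0$ and $\re(u^2/\beta)<0$. The direction $u=\ii$ is always allowed. Consider the broken line
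$$
\gamma=\gamma(m,u):=[0,m]\cup(m+\R_{\ge0}u),
$$
oriented away from $0$.

\begin{prop}\label{prop continuation}
Let $J$ be admissible. The integral \eqref{eq Z} is holomorphic for $\re\beta>0$ and $|\re m|<\sigma$. It continues holomorphically to $\re\beta>0$, $\im m>0$, where
\begin{equation}\label{eq continued}
Z[J]=\frac1{\sqrt{\mathsf z}}\Big(\frac{S'(0)}{S(\mu)}\Big)^r\int_{\gamma^r}F(v)J(v,m)\prod_{j=1}^r\frac{db_j}{2\pi\ii}
\end{equation}
for every allowed direction $u$.
\end{prop}

\begin{proof}
By $W$-invariance, \eqref{eq Z} is an integral over the dominant chamber. For $|\re m|<\sigma$, the function $\Theta$ is bounded on $\ii\R_{\ge0}$, locally uniformly in $m$. So the Gaussian factor gives the first claim. The weight lattice has covolume $\mathsf z^{-1/2}$. Hence \eqref{eq continued} holds for $m\in\ii\R_{>0}$ and $u=\ii$.

Now let $\im m>0$, and choose a sector $\Sigma$ with $m$ and $u$ in its interior. For $b\in\gamma^r$ and $\alpha>0$, the number $(\alpha,v)$ is a sum of points of $\gamma$. It has the form $pm+p'u$ with $p,p'\ge0$, and $p\ge1$ if $p'>0$. Therefore
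\begin{equation}\label{eq root values}
(\alpha,v)\in[0,m]\cup(m+\Sigma).
\end{equation}
The poles of $\Theta$ lie on the four horizontal rays $\pm m\pm[\sigma,\infty)$, which have positive distance from this set. The function $J$ is holomorphic near $\gamma^r\subset\Sigma^r$. Since $\re(u^2/\beta)<0$, the integrand has Gaussian decay.

These statements remain true if the parameters $(m,u)$ of the contour and the parameters $(\beta,m)$ of the integrand are perturbed independently. Under such a perturbation the boundary of $\gamma^r$ stays in the hyperplanes $b_j=0$, on which the holomorphic $r$-form restricts to zero. By Stokes' theorem, the integral is unchanged by small changes of the contour parameters. So it is independent of $u$, and locally it is the integral of a holomorphic family over a fixed contour. The proposition follows from the identity theorem.
\end{proof}

\section{The residue formula}

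In this section, we prove Theorem \ref{intro residue}. We work in Setting \ref{setting}. Constants, and the meaning of ``small $|\beta|$'', may depend on $w,\varphi,\theta$ and the constants $A(\Sigma)$. \emph{They may depend on $\fg$ only when $\theta=\pi$.}

\subsection{Choice of direction}
Put
$$
\kappa:=\frac{2\pi}\theta\ge2,\qquad M:=\Big|\frac\Lambda m\Big|=\frac{\pi\theta^2}{\Pi|\beta|^2},\qquad \ell(z):=\im(e^{2\ii\varphi}z).
$$
We have $\arg m=\pi/2+\varphi$ and $\arg\Lambda=3\varphi-\pi$. Hence
\begin{equation}\label{eq signs}
\re\Lambda=|\Lambda|\,|\cos3\varphi|>0,\qquad \re(\Lambda z/m)=-M\ell(z).
\end{equation}
In this notation,
\begin{equation}\label{eq G}
G(v)=\frac{\kappa\Lambda}{m^2}(v,v)-\frac{2\Lambda}m\Big(1-\frac{\sigma^2}{m^2}\Big)(\rho,v).
\end{equation}
For a small $\epsilon>0$, take
$$
u=e^{\ii(\pi-2\varphi-\epsilon)},\qquad e^{\ii\psi}:=u|m|/m.
$$
Condition \eqref{eq allowed} reads $|\pi/2-3\varphi/2-\epsilon|<\pi/4$. It holds for small $\epsilon$ because $\pi/6<\varphi<\pi/2$.

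\begin{lemma}\label{lem inequality}
One can choose $\epsilon$ and $c_1>0$ with the following property. Let $0\le y_j\le1$ and $s_j\ge0$, and put
$$
\eta=\sum_jy_j\varpi_j,\qquad \xi=\sum_js_j\varpi_j,\qquad \zeta=-\eta+e^{\ii\psi}\xi.
$$
Then
$$
\re\Big(\Lambda\Big[2(\kappa-1)(\rho,\zeta)+\kappa(\zeta,\zeta)-\frac13\sum_jy_j^3\Big]\Big)\le-c_1|\Lambda|\,(\rho,\eta+\xi).
$$
\end{lemma}

\begin{proof}
The expression in square brackets equals
$$
-H+2e^{\ii\psi}\big((\kappa-1)(\rho,\xi)-\kappa(\eta,\xi)\big)+\kappa e^{2\ii\psi}(\xi,\xi),
$$
where
$$
H=(\kappa-2)(\rho,\eta)+\kappa(\eta,\rho-\eta)+\frac13\sum_jy_j^3.
$$
All three terms of $H$ are nonnegative. We claim that $H\ge c_0(\rho,\eta)$ for some $c_0>0$. If $\theta<\pi$, take $c_0=\kappa-2$. If $\theta=\pi$, use
$$
H\ge\sum_jy_j\Big(2(\varpi_j,\varpi_j)(1-y_j)+\frac13y_j^2\Big),
$$
in which the factors in parentheses have a positive minimum on $[0,1]$.

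The arguments of $\Lambda e^{\ii\psi}$ and $\Lambda e^{2\ii\psi}$ are $-\pi/2-\epsilon$ and $-3\varphi-2\epsilon$. Moreover,
$$
2(\eta,\xi)\le(\eta,\eta)+(\xi,\xi)\le(\rho,\eta)+(\xi,\xi).
$$
So the real part in the lemma, divided by $|\Lambda|$, is at most
$$
-\big(c_0|\cos3\varphi|-\kappa\epsilon\big)(\rho,\eta)-2(\kappa-1)\sin\epsilon\,(\rho,\xi)+\kappa\big(\cos(3\varphi+2\epsilon)+\epsilon\big)(\xi,\xi).
$$
Since $\cos3\varphi<0$, any sufficiently small $\epsilon$ works.
\end{proof}

We fix this $\epsilon$, and a sector $\Sigma$ with $m$ and $u$ in its interior. Neither depends on $|\beta|$.

\subsection{Decomposition of the contour}
The real linear function $\ell$ is positive on each of $-m$, $1$ and $u$, since
$$
\ell(-m/|m|)=|\cos3\varphi|,\qquad \ell(1)=\sin2\varphi,\qquad \ell(u)=\sin\epsilon.
$$
Fix $\sigma'$ with $\sigma<\sigma'<\sigma+\min_lw_l$. Let $T$ be the triangle bounded by the rays $-\R_{\ge0}m$ and $\R_{\ge0}u$ and by the line $\ell(z)=\ell(\sigma')$. It does not depend on $|\beta|$. The two rays lie on opposite sides of $\R$, so $T\cap\R=[0,\sigma']$. The only zero of $\phi$ in $T$ is therefore the simple zero at $\sigma$.

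We use three paths:
\begin{itemize}
\item $\gamma_0=[0,2m/3]$;
\item $\gamma_1$ is the rest of $\gamma$;
\item $\gamma_2$ is obtained from $\gamma_1$ by replacing two sides of $m+T$ by the third.
\end{itemize}
The cycle $\gamma_2-\gamma_1$ winds once counterclockwise around the pole $\mu=m+\sigma$ of $\Theta$. Put
$$
\Theta^*:=-\Res_{z=\mu}\Theta(z),\qquad F^*:=e^{G(\mu\rho)}\,(\Theta^*)^r\prod_{\substack{\alpha>0\\ \alpha\text{ not simple}}}\Theta\big(\mu(\alpha,\rho)\big).
$$
By Lemma \ref{lem phi}, for small $|\beta|$ we have
\begin{equation}\label{eq lower}
|\Theta^*|\ge c,\qquad |\Theta(k\mu)|\ge c\quad(k\ge2).
\end{equation}

Expand $\gamma^r=(\gamma_0+\gamma_1)^r$, and consider the term in which $b_j\in\gamma_0$ exactly for $j$ in a subset $D_0$. Let $D_1$ be the set of nodes outside $D_0$ which have a neighbor in $D_0$. Call the nodes outside $D_0\cup D_1$ \emph{free}. We move only the free coordinates, so as to avoid poles attached to roots which are not simple.

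\begin{lemma}\label{lem free}
Let $|\beta|$ be small. Suppose that $b_j\in\gamma_0$ for $j\in D_0$, and $b_j\in\gamma_1\cup(m+T)$ otherwise. Then $b\in\Sigma^r$. If a positive root $\alpha$ is not simple and has a free node in its support, then $(\alpha,v)\in m+\Sigma$.
\end{lemma}

\begin{proof}
Since $m$ is a large interior point of $\Sigma$, we have $\gamma_1\cup(m+T)\subset m/2+\Sigma$. This gives the first claim. The support of $\alpha$ is connected, so it contains a free node $j$ together with a neighbor $k$ of $j$. Neither lies in $D_0$. Hence $b_j+b_k\in m+\Sigma$, and the remaining summands of $(\alpha,v)$ lie in $\Sigma$.
\end{proof}

By this lemma, when we move the free coordinates from $\gamma_1$ to $\gamma_2$, we cross only the simple poles $b_j=\mu$. We obtain
\begin{equation}\label{eq decomposition}
\int_{\gamma^r}FJ\prod_j\frac{db_j}{2\pi\ii}=\sum_{D_0,D_2}\cT_{D_0,D_2},
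\end{equation}
where $D_2$ runs over subsets of the free nodes. In $\cT_{D_0,D_2}$, the variable $b_j$ is integrated over $\gamma_p$ if $j\in D_p$, for $p=0,1,2$. For $j$ outside
$$
D:=D_0\cup D_1\cup D_2,
$$
we set $b_j=\mu$ and replace the factor $\Theta(b_j)$ by $\Theta^*$. In particular,
\begin{equation}\label{eq main term}
\cT_{\emptyset,\emptyset}=F^*J(\mu\rho,m).
\end{equation}

\subsection{Estimate of the remaining terms}

\begin{prop}\label{prop estimate}
If $D\ne\emptyset$ and $|\beta|$ is small, the modulus of the integrand of $\cT_{D_0,D_2}$ is at most
$$
|F^*|\exp\Big(-cM\sum_{j\in D}d_j\big(1+|b_j-m|\big)\Big).
$$
\end{prop}

\begin{proof}
Write $d_D=\sum_{j\in D}d_j$. Fix $R_0$ larger than both the diameter of $T$ and $8\kappa\sigma/c_1$. Call $j\in D$ \emph{distant} if $|b_j-m|>R_0$. For a distant node we have $b_j\in\gamma$, so
$$
b_j-m=m(-y_j+e^{\ii\psi}s_j),\qquad 0\le y_j\le1,\quad s_j\ge0,\quad y_js_j=0.
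$$
In this case put $f_j=-\sigma$. For all other nodes put $y_j=s_j=0$ and $f_j=b_j-\mu$. With $\eta,\xi,\zeta$ as in Lemma \ref{lem inequality} and $f=\sum_jf_j\varpi_j$, we have
$$
v-\mu\rho=m\zeta+f,\qquad |\Lambda|(\rho,\eta+\xi)=M\sum_{j\text{ distant}}d_j|b_j-m|.
$$
The numbers $f_j$ are bounded, and they vanish outside $D$.

\textit{Step 1: The Gaussian factor.}
As all $(\varpi_j,\varpi_k)$ are positive,
$$
|(\zeta,f)|\le C(\rho,\eta+\xi),\qquad |(\rho,f)|+|(f,f)|\le Cd_D.
$$
Expanding \eqref{eq G} at $\mu\rho$, we therefore get
\begin{align*}
G(v)-G(\mu\rho)={}&\Lambda\big[2(\kappa-1)(\rho,\zeta)+\kappa(\zeta,\zeta)\big]+2(\kappa-1)\frac\Lambda m(\rho,f)\\
&+O\big(M(\rho,\eta+\xi)\big)+O\big(d_D/|\beta|\big).
\end{align*}

\textit{Step 2: The other factors.}
A positive root whose support avoids $D$ contributes the same factor as in $F^*$. By Lemma \ref{lem roots}(1), there are at most $2d_D$ other positive roots. We claim that each of them satisfies $|\Theta((\alpha,v))|\le e^{C/|\beta|}$. There are three cases.
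\begin{itemize}
\item If the support of $\alpha$ contains no free node, use \eqref{eq root values}, \eqref{eq Theta bounds} and $\re\Lambda>0$.
\item If it contains a free node and $\alpha$ is not simple, use Lemma \ref{lem free} and \eqref{eq Theta bounds}.
\item If $\alpha=\alpha_j$ with $j\in D_2$, then either $b_j\in\gamma$, or $b_j-m$ lies on the third side of $T$. The latter is a fixed segment on which $\phi$ has no zeros.
\end{itemize}
For simple roots at distant nodes, we retain the extra factor $\exp(-\frac13y_j^3\re\Lambda)$ from \eqref{eq Theta bounds}. The corresponding factors of $F^*$ are bounded below by \eqref{eq lower}.

We also have $\nu(v)\le|D|$. Since $D\ne\emptyset$, Lemma \ref{lem roots}(2) gives $\log|J|\le Cd_D/|\beta|$.

\textit{Step 3: Comparison.}
Combine the two steps with Lemma \ref{lem inequality} and \eqref{eq signs}. As $M/|\Lambda|\to0$, the logarithm of the modulus of the integrand, minus $\log|F^*|$, is at most
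\begin{equation}\label{eq comparison}
-\frac{c_1}2M\sum_{j\text{ distant}}d_j|b_j-m|-2(\kappa-1)M\sum_{j\in D}d_j\ell(f_j)+\frac{Cd_D}{|\beta|}.
\end{equation}
Consider the contribution of a node $j\in D$ to the two sums.
\begin{itemize}
\item If $j$ is distant, it is at most $-\frac{c_1}4Md_j|b_j-m|$, by the choice of $R_0$.
\item If $j\in D_2$ is not distant, it is at most $-cMd_j$, since $\ell(f_j)\ge\ell(\sigma'-\sigma)>0$.
\item If $j\in D_1$ is not distant, it is at most $2\kappa\sigma Md_j$, since $\ell(b_j-m)\ge0$.
\end{itemize}
Every $k\in D_0$ satisfies $|b_k-m|\ge|m|/3$, so it is distant. By Lemma \ref{lem roots}(3), for small $|\beta|$ we have
$$
\frac{c_1}8Md_k|b_k-m|\ge(2\kappa\sigma+1)M\sum_{j\text{ neighbor of }k}d_j.
$$
Thus half of the contribution of $D_0$ suffices to turn each bound of the third kind into $-Md_j$. The last term of \eqref{eq comparison} is absorbed because $M|\beta|\to\infty$. This proves the proposition.
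\end{proof}

\begin{theorem}\label{thm residue}
In Setting \ref{setting}, for admissible $J$ and small $|\beta|$, we have
$$
Z[J]=\cR\cdot\Big(J(\mu\rho,m)+O\big(e^{-cr/|\beta|^2}\big)\Big),
$$
where
$$
\cR:=\frac1{\sqrt{\mathsf z}}\exp\Big(\frac{2\pi^2\mu^2(\rho,\rho)}{\beta\Pi}\Big)\prod_{j=1}^r\frac{S(-e_j\mu)}{S((e_j+1)\mu)}.
$$
If $\theta<\pi$, the constants depend only on $w,\varphi,\theta$ and $A(\Sigma)$.
\end{theorem}

\begin{proof}
Integrate the bound of Proposition \ref{prop estimate}, and use $2d_j\ge r$. Each node of $D$ contributes at most $Ce^{-cMr}$, and it lies on one of three paths. So the terms of \eqref{eq decomposition} with $D\ne\emptyset$ add up to at most
$$
|F^*|\big((1+3Ce^{-cMr})^r-1\big)=|F^*|\cdot O\big(e^{-c'r/|\beta|^2}\big).
$$
By \eqref{eq continued} and \eqref{eq main term}, it remains to show that $\mathsf z^{-1/2}(S'(0)/S(\mu))^rF^*=\cR$.

We compute $F^*$ from \eqref{eq F}. Each simple root gives
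$$
-\Res_{b=\mu}\frac1{S(\mu-b)}=\frac1{S'(0)},
$$
and these factors cancel $S'(0)^r$. We group the other factors by height, as in \cite{Mac}. Together with $S(\mu)^{-r}$, they give
$$
\prod_{j=1}^r\bigg(\frac1{S(\mu)}\prod_{k=1}^{e_j}\frac{S(k\mu)S(-k\mu)}{S((k+1)\mu)}\prod_{k=2}^{e_j}\frac1{S((1-k)\mu)}\bigg)=\prod_{j=1}^r\frac{S(-e_j\mu)}{S((e_j+1)\mu)}.
$$
This is the required identity.
\end{proof}

\section{Applications to Cardy formulae}

In this section, we evaluate the residue and deduce the results of the introduction.

\subsection{The anomaly polynomial}

\begin{lemma}\label{lem anomaly}
We have the exact identity
$$
\cN\cR=\frac1{\sqrt{\mathsf z}}\exp\big(-\sA_\fg(\Delta_1,\Delta_2;2\pi\ii)\big)\prod_{j=1}^r\frac{\phi(e_j\mu+\sigma)}{\phi(e_j\mu+m)}.
$$
\end{lemma}

\begin{proof}
Let $\Omega_1,\Omega_2,\Omega_3$ be the elementary symmetric functions of $\omega_1,\omega_2,\omega_3$. If $\Delta_1+\Delta_2=\Omega_1+\omega_0$ and $P=\Delta_1\Delta_2$, then \eqref{eq anomaly} becomes
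\begin{equation}\label{eq anomaly simplified}
24\Omega_3\sA_\fg=(h\dim\fg)P^2+r\big(P^2-P(\Omega_2+\omega_0\Omega_1)+\Omega_1\Omega_3+\omega_0\Omega_2(\Omega_1+\omega_0)\big).
\end{equation}
Write $\omega_0=2\pi\ii$, $\delta=\delta_1=\beta\mu$ and $P_0=\delta_1\delta_2=\delta(\Omega_1-\delta)$. Then $P=P_0+\omega_0\delta$. Applying \eqref{eq anomaly simplified} to $\sA_\fg(\delta_1,\delta_2;0)$, we find
\begin{equation}\label{eq first piece}
24\Omega_3\log\cN=-(h\dim\fg)P_0^2-r\big(P_0^2-P_0\Omega_2+\Omega_1\Omega_3+\omega_0^2(\Omega_2-P_0)\big).
\end{equation}

The definition of $\phi$ gives
$$
\frac{S(-e\mu)}{S((e+1)\mu)}=\frac{\phi(e\mu+\sigma)}{\phi(e\mu+m)}\exp\Big(\frac{\omega_0}{12}\big(B(-e\mu)+B((e+1)\mu)\big)\Big).
$$
Furthermore,
$$
\Omega_3B(z/\beta)=z^3-\tfrac32\Omega_1z^2+\tfrac12(\Omega_1^2+\Omega_2)z-\tfrac14\Omega_1\Omega_2.
$$
Sum over the exponents using \eqref{eq strange}, and include the Gaussian factor of $\cR$. The resulting exponent, multiplied by $24\Omega_3$, is
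\begin{equation}\label{eq second piece}
-(h\dim\fg)\big(\omega_0^2\delta^2+2\omega_0\delta P_0\big)+r\omega_0\big(P_0(\Omega_1-2\delta)+\Omega_2\delta-\Omega_1\Omega_2\big).
\end{equation}
Since $P_0=\Omega_1\delta-\delta^2$, the sum of \eqref{eq first piece} and \eqref{eq second piece} is the negative of \eqref{eq anomaly simplified} at $P=P_0+\omega_0\delta$.
\end{proof}

\subsection{Instantons at the pole}

\begin{lemma}\label{lem instantons}
In Setting \ref{setting}, for $\bn\ne0$ and small $|\beta|$, we have $Q^\bn J_\bn(\mu\rho,m)=O(e^{-c/|\beta|})$, uniformly in $N$.
\end{lemma}

\begin{proof}
Fix $l$. At $v=\mu\rho$ we have $a_j/a_k=x^{k-j}$, and
$$
|x|=\exp\Big(-\frac{2\pi\theta\cos\varphi}{w_l|\beta|}\Big),\qquad
\Big|\frac{Q_l}x\Big|=\exp\Big(-\frac{2\pi(2\pi-\theta)\cos\varphi}{w_l|\beta|}\Big).
$$
So it suffices to prove $\cZ_{N,n}=O(|x|^{-n})$, uniformly in $N\ge1$.

No denominator in \eqref{eq Nekrasov} vanishes at this point. Suppose that $Y_j\not\subseteq Y_{j-1}$ for some $j\ge2$. Let $s$ be the last box of the first row in which $Y_j$ is longer than $Y_{j-1}$. Then $A_{Y_j}(s)=0$ and $L_{Y_{j-1}}(s)=-1$. Hence $X_{j,j-1}(s)=q_1q_2/x$, and the term vanishes.

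Only the chains $Y_1\supseteq\cdots\supseteq Y_N$ remain, as in \cite{BM}. Their number is at most the number of plane partitions of $n$. In each such term, $|X_{jk}(s)|=|x|^{k-j}$. The factor attached to $(j,k,s)$ is therefore
$$
O(|x|^{-1})\quad\text{if }j=k,\qquad\qquad 1+O\big(|x|^{|j-k|-1}\big)\quad\text{if }j\ne k.
$$
For each of the $n$ boxes, the product over $k$ is $O(|x|^{-1})$, uniformly in $N$.
\end{proof}

\subsection{The Cardy formula and the large $N$ limit}

\begin{theorem}\label{thm cardy}
In Setting \ref{setting}, for fixed $K$ and small $|\beta|$, we have
\begin{align*}
\cI_N^{(K)}&=N^{-1/2}\exp\big(-\sA_{\mathfrak{sl}_N}(\Delta_1,\Delta_2;2\pi\ii)\big)\big(1+O(e^{-c/|\beta|})\big),\\
\cI_\fg^{(0)}&=\mathsf z^{-1/2}\exp\big(-\sA_\fg(\Delta_1,\Delta_2;2\pi\ii)\big)\big(1+O(e^{-c/|\beta|})\big).
\end{align*}
If $\theta<\pi$, both estimates are uniform in the rank.
\end{theorem}

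\begin{proof}
Each exponent occurs at most twice, so Lemma \ref{lem phi} gives
$$
\prod_{j=1}^r\frac{\phi(e_j\mu+\sigma)}{\phi(e_j\mu+m)}=\prod_{j=1}^r\big(1+O(e^{-ce_j/|\beta|})\big)=1+O(e^{-c/|\beta|}),
$$
uniformly in $\fg$. The second formula now follows from Theorem \ref{thm residue} with $J=1$ and from Lemma \ref{lem anomaly}.

For the first formula, we have $\mathsf z=N$ and $|Q_l|<1$. By Proposition \ref{prop admissible}, Theorem \ref{thm residue} applies to each term of \eqref{eq index}, and it gives
\begin{equation}\label{eq refined}
\cI_N^{(K)}=\cN\cR\cdot\Big(\sum_{|\bn|\le K}Q^\bn J_\bn(\mu\rho,m)+O\big(e^{-cN/|\beta|^2}\big)\Big).
\end{equation}
The sum is $1+O(e^{-c/|\beta|})$ by Lemma \ref{lem instantons}.
\end{proof}

The error in \eqref{eq refined} is smaller than every power of $e^{-1/|\beta|}$. So \eqref{eq refined} and Lemma \ref{lem anomaly} also determine the corrections to the Cardy formula on that scale.

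\begin{corollary}\label{cor large N}
Fix $K$, let $\theta<\pi$, and fix $\beta$ with $|\beta|$ sufficiently small. As $N\to\infty$,
$$
\log\big|\cI_N^{(K)}\big|=-\re\sA_{\mathfrak{sl}_N}(\Delta_1,\Delta_2;2\pi\ii)-\frac12\log N+O(1)
=-\frac{N^3}{24}\re\frac{\Delta_1^2\Delta_2^2}{\omega_1\omega_2\omega_3}+O(N).
$$
\end{corollary}

\begin{proof}
For small $|\beta|$, the relative error in Theorem \ref{thm cardy} is at most $1/2$ for all $N$. Now substitute $r=N-1$ and $h\dim\fg=N^3-N$ in \eqref{eq anomaly}.
\end{proof}

\begin{remark}
Large black holes with equal electric charges correspond to $\theta=\pi$. The leading term of $-\sA_{\mathfrak{sl}_N}$ is then $-(N^3-1)\pi^4/(24\Pi\beta^3)$. Its Legendre transform at positive charge has a critical point with $\arg\beta=-\pi/4$. This direction lies in the interior of the range of Setting \ref{setting}, so it is covered by Theorem \ref{thm cardy} for every $N$.
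\end{remark}

\subsection{Real chemical potentials}
For real $\beta$ and small $\theta$, the leading contribution comes from the origin, and the answer changes.

\begin{prop}\label{prop real}
Fix $\fg$ and $0<\theta\le2\pi/h$. Let $m=\ii\theta/\beta$ with $\beta>0$. Then
$$
\lim_{\beta\to0}\omega_1\omega_2\omega_3\log\cI_\fg^{(0)}=-\frac{\theta^2}{24}\Big((h\dim\fg+r)\theta^2-4\pi\theta\dim\fg+4\pi^2r\Big).
$$
\end{prop}

\begin{proof}
Here \eqref{eq Z} converges, its integrand is nonnegative, and $\Lambda=-\pi\theta^3/(\omega_1\omega_2\omega_3)<0$. Put
$$
U(y)=\frac{2\pi}{h\theta}y^2-y-\frac13\max(1-y,0)^3,\qquad y\ge0.
$$
Recall that $\sum_{\alpha>0}(\alpha,\zeta)^2=h(\zeta,\zeta)$. For real dominant $\zeta$, formulae \eqref{eq factorization} and \eqref{eq Theta bounds} give
$$
\log F(m\zeta)\le\Lambda\sum_{\alpha>0}U((\alpha,\zeta))+O\big((1+|\zeta|)/\beta\big).
$$
By Lemma \ref{lem phi}, equality holds on compact subsets of the open chamber.

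We have $U'(0)=0$, and $U$ is convex because $h\theta\le2\pi$. So its minimum is $U(0)=-1/3$, and it grows quadratically. We also have $-\log S(\mu)=-\Lambda/6+O(1/\beta)$. By Laplace's method,
$$
\log Z[1]\sim-\frac\Lambda3\,\#\{\alpha>0\}-\frac{r\Lambda}6=-\frac\Lambda6\dim\fg.
$$
Finally, add $\log\cN$, using \eqref{eq first piece} and $P_0\to\theta^2$.
\end{proof}

The Cardy formula would instead give $-(h\dim\fg+r)\theta^2(2\pi-\theta)^2/24$, which is strictly smaller.

\appendix

\section{Proof of Proposition \ref{prop admissible}}\label{app}

Sums and products of admissible functions are admissible, with constants controlled by those of the terms. The coefficients of $\cZ_1^{(l)}$ are Laurent polynomials in $x$. So it suffices to treat $\cZ_{N,n}^{(l)}$ for fixed $n$ and $l$. This function is symmetric in the $v_j$. All constants below are independent of $N$.

\textit{Step 1: Poles.}
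Let $\mathcal M(N,n)$ be the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $N$ and second Chern class $n$. By the fixed point formula and the tangent characters computed in \cite{NY},
$$
\cZ_{N,n}=x^{Nn}\sum_p(-x)^{-p}\chi\big(\mathcal M(N,n),\Omega^p\big),
$$
where $\chi$ is the torus equivariant Euler characteristic.

The space $\mathcal M(N,n)$ is projective over the affine quotient of the space of ADHM data $(B_1,B_2,\mathsf i,\mathsf j)$. The coordinate ring of this quotient is generated by finitely many traces of nonempty words in $B_1,B_2$ and matrix entries of $\mathsf j\,(\text{word})\,\mathsf i$. Every generator has a nonzero weight for the torus with coordinates $q_1,q_2$. The cohomology groups are finitely generated modules over this ring. Hence $\cZ_{N,n}$ has no pole along $a_j=a_k$.

By \eqref{eq Nekrasov}, its remaining poles lie on divisors $q_1^pq_2^{p'}a_j/a_k=1$, with $(p,p')\ne(0,0)$ and $|p|,|p'|\le n+1$. After specialization, a pole can occur only when $v_j-v_k$ lies in a closed subset of $\R\setminus\{0\}$ which does not depend on $N$.

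Fix a sector $\Sigma$, and choose $c_\Sigma>0$ with $\im z\ge c_\Sigma|z|$ on $\Sigma$. Choose $\varepsilon<c_\Sigma/2$ so small that the closed $\varepsilon$-neighborhood of $\pm\Sigma$ avoids this subset and $w_l\Z\setminus\{0\}$. For $b\in\Sigma^r$, the function
$$
\tau\longmapsto\cZ_{N,n}^{(l)}(v+\tau\rho,m)
$$
is then holomorphic for $|\tau|\le\varepsilon/N$.

\textit{Step 2: Bounds.}
Put $z_{jk}=v_j-v_k+\tau(k-j)$. Each of the fewer than $N^2/2$ functions $z_{jk}$ with $j<k$ has one zero in $\tau$. So there is a circle $|\tau|=\mathrm{const}\le\varepsilon/N$ on which
$$
|z_{jk}|\ge\frac\varepsilon{2N^3}\qquad\text{for all } j\ne k.
$$
If $|b_p|>1$ for some $p$ with $\min(j,k)\le p<\max(j,k)$, then $|z_{jk}|\ge c_\Sigma/2$. For a given $j$, this applies to all but at most $\nu(v)$ indices $k\ne j$.

On our circle, the factor of \eqref{eq Nekrasov} attached to $(j,k,s)$ has modulus at most
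$$
e^{C(1+|m|)}\quad\text{if }j=k,\qquad\qquad e^{C(1+|m|)}\min(1,|z_{jk}|)^{-2}\quad\text{if }j\ne k.
$$
Each term has $n$ boxes, and there are at most $(CN)^n$ terms. By the maximum principle,
$$
\big|\cZ_{N,n}^{(l)}(v,m)\big|\le(CN)^n\,e^{CNn(1+|m|)}\,(CN^3)^{2n\nu(v)}\le\exp\big(Ar(1+|m|+\nu(v))\big),
$$
with $A$ independent of $N$. \qed

\end{document}
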